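\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{exmp}[thrm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lc}{\langle}
\newcommand{\rc}{\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{abstract}
We give explicit free data for the curvature of a quaternionic contact structure and all its covariant derivatives at a point. We prove that arbitrary data, with no restriction on their growth, are realized by a smooth quaternionic contact structure on the whole sphere $S^{4n+3}$, $n\ge1$, which is as close as we wish to the standard one and is real analytic away from that point. Any finite part of the data is realized by a real analytic structure on the sphere. The framed real analytic germs correspond bijectively to the convergent data, and some of these germs occur in no real analytic structure on the sphere.
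\end{abstract}

\title{On the realization of formal quaternionic contact geometries on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

A quaternionic contact (qc) structure is a distribution of corank three on a manifold of dimension $4n+3$ that is modelled at each point on the quaternionic Heisenberg group. The notion is due to O.~Biquard \cite{Biq1}, who found it at the conformal infinity of quaternionic K\"ahler manifolds. These structures are solutions of an overdetermined nonlinear system of differential equations. They cannot be built by cutting off or by perturbing a defining function, and it is not clear a priori which curvatures they can have.

An infinite dimensional family of examples comes from the work of C.~LeBrun \cite{LeB}, who reglued the twistor space of the quaternionic hyperbolic space and obtained complete quaternionic K\"ahler metrics on the ball $B^{4n+4}$. Biquard \cite{Biq2} showed for $n\ge2$ that every qc structure on $S^{4n+3}$ close to the standard one bounds such a metric. D.~Duchemin \cite{D} extended this to $n=1$ under an integrability condition. These results do not tell which local geometries occur on the sphere.

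The local question was taken up by I.~Minchev and J.~Slov\'ak. They computed the canonical Cartan connection in \cite{MS1}, and proved in \cite{MS2} that its structure equations are in involution. The main theorem of \cite{MS2} provides a real analytic germ with prescribed curvature and first covariant derivatives at a point. It also says that such germs depend, in Cartan's sense, on $2n+2$ functions of $2n+3$ variables. By prolongation, involutivity yields an analytic germ with any compatible finite jet. The Cartan--K\"ahler theorem is local, however, and it does not apply to divergent Taylor series.

Here we solve the existence problem to all orders at once, and globally. The full Cartan curvature is a quartic form $W_{abcd}$ in $2n+2$ variables. We restrict the Taylor series of each component, in normal coordinates, to an explicit linear subspace, and call the resulting series the free data. Our main result, Theorem~\ref{main}, asserts that these data determine all covariant derivatives of the curvature, and that \emph{arbitrary formal data are realized by a smooth qc structure on $S^{4n+3}$}. This structure can be taken arbitrarily close to the standard one and real analytic outside the given point. Any finite part of the data is realized by a structure that is real analytic on the whole sphere. Moreover, the data come from a real analytic germ exactly when they converge, and the germ is then unique. This turns the count of functions in \cite{MS2} into an explicit bijection.

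One would like to go on and extend every analytic germ to an analytic structure on the sphere. We show that this is impossible, so the exceptional point cannot be removed even for convergent data. We do not decide whether every germ extends to a merely smooth structure on the sphere. It is observed in \cite{MS2} that LeBrun's family looks too small to contain all local qc geometries. Our deformations are also generated by a single function of $2n+3$ complex variables, and the theorem shows that no finite jet distinguishes deformations of this kind from general qc structures. In particular, every qc manifold agrees to infinite order, at any given point, with the conformal infinity of a complete quaternionic K\"ahler metric on the ball.

Several ingredients are classical. The regluing goes back to Penrose \cite{P} and is applied, in the spirit of \cite{LeB} and \cite{HKLR}, on the hyperk\"ahler cone of Swann \cite{Sw}. For contour integral formulae describing its linearization see \cite{APSV}. A parametrization of analytic hyperk\"ahler germs by free prepotentials is given in \cite{DS}. The convergence proof uses weighted majorants in the manner of Riquier \cite{R}, and the summation of divergent series follows the Borel--Ritt lemma. What makes the summation possible here is that the gluing function only has to be holomorphic on a region with the marked twistor circle on its boundary. The strict convexity of the sphere keeps all the other circles inside this region.

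\section{Quaternionic contact structures and their free curvature data}

\subsection{Quaternionic contact manifolds}
Let $n\ge1$. A qc structure on a manifold $M^{4n+3}$ is a distribution $H$ that is locally the common kernel of three one-forms with $d\eta_s|_H=2g(I_s\cdot,\cdot)$. Here $g$ is a positive definite metric on $H$, and $I_1,I_2,I_3$ obey the quaternion relations. For $n=1$ we include, as in \cite{MS2}, Duchemin's integrability condition \cite{D}, which is the existence of Reeb vector fields.

\subsection{Conventions for the model}
Put $N=2n+2$ and, for $1\le a\le N$, put $a'=N+1-a$. Let $\sigma_a=1$ for $a\le n+1$ and $\sigma_a=-1$ otherwise. Let $V$ be a complex vector space with basis $e_0,e_1,f_1,\dots,f_N$. We define a symplectic form $\Omega$ and an antilinear map $j$ by
\begin{gather*}
\Omega(e_0,f_1)=\Omega(e_1,f_N)=1,\qquad \Omega(f_a,f_{a'})=\sigma_a\quad(1<a<N),\\
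je_0=e_1,\qquad je_1=-e_0,\qquad jf_a=\sigma_af_{a'},
\end{gather*}
all pairings not determined by skew-symmetry being zero. Then $j^2=-1$ and $\Omega(j\zeta_1,j\zeta_2)=\overline{\Omega(\zeta_1,\zeta_2)}$. The Hermitian form $\lc\zeta_1,\zeta_2\rc=\Omega(\zeta_1,j\zeta_2)$ has signature $(N,2)$, and the group preserving $\Omega$ and $j$ is $Sp(n+1,1)$. Let $G=Sp(n+1,1)/\{\pm1\}$ and let $P\subset G$ be the stabilizer of $U=\spn(e_0,e_1)$.

We give the degrees $1$, $0$, $-1$ to $U$, $E=\spn(f_2,\dots,f_{N-1})$ and $\spn(f_1,f_N)$, respectively. This defines the grading $\g=\g_{-2}\oplus\dots\oplus\g_2$, with $\g=\g_-\oplus\p$. The map $X\mapsto(Xe_0,Xe_1)$ identifies $\g_-^\C$ with the hyperplane in $(V/U)^2$ given by $\Omega(\zeta_0,e_1)+\Omega(e_0,\zeta_1)=0$. Thus $\g_-^\C$ has the basis
\begin{equation}\label{basis}
A_a=(f_a,0)\quad(a<N),\qquad B_a=(0,f_a)\quad(a>1),\qquad A_N=B_1=(f_N,f_1).
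\end{equation}
The conjugation $\bar X=jXj^{-1}$ acts by $\bar A_a=\sigma_aB_{a'}$.

\subsection{The canonical Cartan connection and its curvature}
We use two known facts.

{\bf (I)} In both the smooth and the real analytic category, qc structures are equivalent to regular normal Cartan geometries $(\mathcal G\to M,\omega)$ of type $(G,P)$ with vanishing harmonic torsion. The distribution $H$ is the image of $\omega^{-1}(\g_{-1}\oplus\p)$. See \cite[Section 4.3]{CS}, \cite{Alt} and \cite{MS1}.

{\bf (II)} The curvature functions of all these geometries take values in a fixed real vector subspace $\mathbb K\subset\Lambda^2(\g/\p)^*\otimes\g$ of dimension $\frac16(2n+5)(2n+3)(n+2)(n+1)=\binom{N+3}{4}$. This is \cite[Proposition 4.1]{MS1}; the dimension is denoted by $d_2$ in \cite{MS2}.

A point $u\in\mathcal G$ will be called a \emph{frame}. Let $\W$ be the space of symmetric four-linear forms $W$ on $V/U$ that are real, in the sense that $W(j\zeta_1,\dots,j\zeta_4)=\overline{W(\zeta_1,\dots,\zeta_4)}$. We write $W_{abcd}=W(f_a,f_b,f_c,f_d)$. The forms whose components vanish whenever an index equals $1$ or $N$ make up an irreducible $Sp(n)$-module $\W_0$, with $\W_0^\C\cong S^4E$. Define $\kappa_W$ by
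\begin{equation}\label{kappa}
\Omega\big(\kappa_W(X_1,X_2)\zeta_1,\zeta_2\big)=W(X_1e_0,X_2e_1,\zeta_1,\zeta_2)-W(X_2e_0,X_1e_1,\zeta_1,\zeta_2).
\end{equation}
The map $W\mapsto\kappa_W$ commutes with the conjugations, so $\kappa_W\in\Lambda^2(\g/\p)^*\otimes\g$ for $W\in\W$. It is injective, because
\begin{equation}\label{inj}
\Omega\big(\kappa_W(A_a,B_d)f_b,f_c\big)=W_{abcd}\qquad\text{for } a\le d.
\end{equation}
The right side of \eqref{kappa} is skew in $e_0,e_1$. Hence the map is $P$-equivariant for the action
\begin{equation}\label{action}
p\cdot W=\det(p|_U)\,W(p^{-1}\cdot,p^{-1}\cdot,p^{-1}\cdot,p^{-1}\cdot).
\end{equation}

\begin{lemma}\label{normal}
Each nonzero element of $\W_0$ generates the $P$-module $\W$. A Cartan geometry whose curvature function is of the form $\kappa_W$, $W:\mathcal G\to\W$, is the canonical geometry of a qc structure.
\end{lemma}
\begin{proof}
The form $\Omega$ identifies $\W^\C$ with $S^4(E\oplus U)$ and $\W_0^\C$ with $S^4E$. By irreducibility, the complexification of the generated module contains $e^4$ for all $e\in E$. Applying $\exp\g_1^\C$, we get $(e+e')^4$ for all $e\in E\setminus\{0\}$ and $e'\in U$. These elements span $\W^\C$.

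The values of $\kappa_W$ annihilate $U$ and so lie in $\p$. The geometry is therefore torsion-free and regular. Normality means that $\partial^*\kappa_W=0$, where the Kostant codifferential $\partial^*$ is a $P$-equivariant map into $(\g/\p)^*\otimes\g$. The irreducible $Sp(n)$-components of this space all occur in $E^{\otimes k}$ with $k\le3$. Hence $\partial^*\kappa_W$ vanishes for $W\in\W_0$, and then for all $W\in\W$. Now (I) applies.
\end{proof}

\begin{exmp}\label{hk}
Let $Q^{4n}$ be a contractible hyperk\"ahler manifold. Take an adapted coframe $\theta$ with values in $\g_{-1}\cong E$, and the Levi-Civita form $\gamma$ with values in $sp(n)\subset\g_0$. The curvature of $\gamma$ is $\kappa_W(\theta,\theta)$ for some $W:Q\to\W_0$; cf.\ \cite{Sa}. The components of $\frac12[\theta,\theta]$ are constant combinations of the K\"ahler forms, so this form equals $d\nu$ for a $\g_{-2}$-valued one-form $\nu$. On $Q\times\g_{-2}$, with second coordinate $t$, put $\eta=dt-\nu$ and $\omega=\eta+\theta+\gamma$. Since $[sp(n),\g_{-2}]=0$, the curvature of $\omega$ is $\kappa_W(\omega,\omega)$. We recover the well-known qc structure $\ker\eta$.

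In particular, let $Q$ be the product of $\mathbb H^{n-1}$ with the nonflat Gibbons--Hawking metric
\begin{equation}\label{GH}
x_1(dx_1^2+dx_2^2+dx_3^2)+x_1^{-1}(dx_0+x_2\,dx_3)^2,\qquad x_1>0.
\end{equation}
Then the qc structure is real analytic and $W\not\equiv0$.
\end{exmp}

\begin{prop}\label{quartic}
The curvature function of every qc structure is $\kappa_W$ for a unique function $W:\mathcal G\to\W$.
\end{prop}
\begin{proof}
The values of the curvature function in Example~\ref{hk} form a $P$-invariant subset of $\mathbb K$. By Lemma~\ref{normal}, they span $\{\kappa_W:W\in\W\}$. This space has dimension $\binom{N+3}{4}$, so it equals $\mathbb K$.
\end{proof}

\subsection{Normal coordinates and the free data}\label{sec-data}
Fix a frame $u$. For small $X\in\g_-$, let $\exp_u(X)$ be the image of $u$ under the time one flow of $\omega^{-1}(X)$. We pull $\omega$ and $W$ back by $\exp_u$, keep their names, and write $\omega=dX+\beta$. Then
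\begin{equation}\label{structure}
d\omega+\tfrac12[\omega,\omega]=\kappa_W(\omega,\omega),\qquad \beta_X(X)=0,
\end{equation}
where $\kappa_W(\omega,\omega)$ is the two-form $(X_1,X_2)\mapsto\kappa_W(\omega X_1,\omega X_2)$. A pair of formal power series $(\beta,W)$ on $\g_-$ that satisfies \eqref{structure} is called a \emph{formal qc structure}. Its homogeneous parts are denoted by $\beta_m$ and $W_m$. Note that $\beta_0=0$.

By covariant derivatives of the curvature we mean the iterated derivatives of $W$ along the fields $\omega^{-1}(X)$, $X\in\g_-$. Those of order at most $m$ at $u$ are determined by $\beta_l,W_l$ with $l\le m$. Conversely, $m!\,W_m(X)$ is the $m$-th derivative along $\omega^{-1}(X)$ at $u$.

For $a\le d$ put
\[
L_{ad}=\spn(A_1,\dots,A_a,B_d,\dots,B_N)\subset\g_-^\C .
\]
This space has dimension $2n+3-(d-a)$, and its conjugate is $L_{d'a'}$.

\begin{dfn}\label{data}
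A \emph{system of data} $\F$ consists of one formal power series $\F_{abcd}$ on $L_{ad}$ for each $1\le a\le b\le c\le d\le N$, subject only to the reality condition
\[
\overline{\F_{abcd}(X)}=\sigma_a\sigma_b\sigma_c\sigma_d\,\F_{d'c'b'a'}(\bar X).
\]
The data $\F(W)$ of a $\W$-valued series $W$ are the restrictions $W_{abcd}|_{L_{ad}}$. The data of a qc structure at $u$ are those of the Taylor series of $W\circ\exp_u$.
\end{dfn}

The number of series $\F_{abcd}$ in exactly $k$ variables, $2\le k\le 2n+3$, is $\frac12(k-1)(2n+4-k)(2n+5-k)$. These are the Cartan characters found in \cite{MS2}. In particular, the series in $2n+3$ variables are the $2n+2$ series $\F_{aaaa}$.

Let $\F_m$ be the part of degree $m$. Its coefficients correspond to the derivatives
\[
\partial_{A_{a_1}}\cdots\partial_{A_{a_i}}\partial_{B_{a_{i+5}}}\cdots\partial_{B_{a_{m+4}}}W_{a_{i+1}a_{i+2}a_{i+3}a_{i+4}},\qquad a_1\le\dots\le a_{m+4},\quad 0\le i\le m,
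\]
which we call \emph{free}. Thus the data of degree $m$ form a real vector space of dimension
\begin{equation}\label{dimension}
D_m=(m+1)\binom{N+m+3}{m+4}.
\end{equation}
The numbers $D_0$ and $D_1$ are the dimensions $d_2$ and $D$ of \cite{MS2}.

\subsection{Uniqueness and convergence}
We give the basis \eqref{basis} the weights $r(A_a)=4^a$ and $r(B_a)=4^{a'}$, which agree on $A_N=B_1$. For a homogeneous polynomial $\psi$ of degree $m$ on $\g_-^\C$, put
\[
\|\psi\|=\max\frac{|\partial_{Z_1}\cdots\partial_{Z_m}\psi|}{m!\,r(Z_1)\cdots r(Z_m)},
\]
where the $Z_i$ run over the basis. This is the least $C$ such that $\psi$ is majorized by $C(\sum r(Z)x^Z)^m$, with $x^Z$ the dual coordinates. Hence the norm is submultiplicative, and $\|\partial_Z\psi\|\le m\,r(Z)\|\psi\|$. A series converges if and only if the norms of its homogeneous parts grow at most geometrically. For tensor-valued polynomials we take the maximum over the components in our bases, lowering indices with $\Omega$. The norm $\|\F(W)\|$ is the same maximum taken over the free derivatives only.

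The principal part of the Bianchi identity is the operator
\[
\delta W(X_1,X_2,X_3)=\sum_{\text{cyclic}}\kappa_{\partial_{X_1}W}(X_2,X_3).
\]

\begin{lemma}\label{estimate}
If $W$ is a $\W^\C$-valued homogeneous polynomial of degree $m\ge1$, then
\[
\|W\|\le\|\F(W)\|+\tfrac2m\|\delta W\|.
\]
\end{lemma}
\begin{proof}
A derivative of $W_{abcd}$, $a\le b\le c\le d$, that is not free contains a basis direction $Z\notin L_{ad}$. For such a $Z$, formulae \eqref{kappa} and \eqref{inj} give
\[
\partial_ZW_{abcd}=\partial_{A_a}W(Ze_0,f_b,f_c,f_d)+\partial_{B_d}W(f_a,f_b,f_c,Ze_1)+\Omega\big(\delta W(Z,A_a,B_d)f_b,f_c\big).
\]
The first term on the right is present only if $Z=A_k$ with $k>a$, and then $r(A_a)\le r(Z)/4$. The second is present only if $Z=B_k$ with $k<d$, and then $r(B_d)\le r(Z)/4$. Applying the remaining $m-1$ derivatives, we obtain
\[
\|W\|\le\max\big\{\|\F(W)\|,\ \tfrac12\|W\|+\tfrac1m\|\delta W\|\big\},
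\]
which implies the claim.
\end{proof}

\begin{prop}\label{unique}
For a formal qc structure, the data of degree at most $m$ determine $\beta_l$ and $W_l$ for all $l\le m$. If the data converge, then so do $\beta$ and $W$.
\end{prop}
\begin{proof}
Contracting \eqref{structure} with the Euler vector field, we get
\begin{equation}\label{radial}
\sum_m(m+1)\beta_m=\kappa_W(X,\omega)-[X,\omega].
\end{equation}
Differentiating \eqref{structure}, and eliminating $d\omega$ by means of the same equation, we get
\begin{equation}\label{bianchi}
\delta W=R_1(\beta)\,dW+R_2(\beta,W).
\end{equation}
Here $R_1$ and $R_2$ are universal polynomial maps, $R_1$ has degree at most two, and $R_1(0)=0$. So $\beta_m$ and $\delta W_m$ are determined by the $\beta_l,W_l$ with $l<m$. By Lemma~\ref{estimate}, $W_m$ is determined by $\delta W_m$ and $\F_m$. Since $W_0=\F_0$, the first claim follows by induction.

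Put $\hat\beta=\sum\|\beta_m\|t^m$, $\hat W=\sum\|W_m\|t^m$ and $\hat\F=\sum\|\F_m\|t^m$. The factor $l\le m$ produced by differentiating $W_l$ in \eqref{bianchi} is absorbed by the factor $1/m$ in Lemma~\ref{estimate}. Hence there are a constant $C$ and an integer $k$ such that, coefficient by coefficient,
\[
\hat\beta\le Ct(1+\hat\beta+\hat W)^k,\qquad
\hat W\le\hat\F+C\hat\beta(1+\hat\beta)\hat W+Ct(1+\hat\beta+\hat W)^k .
\]
Suppose that $\hat\F$ converges, and replace the inequalities by equations. At $t=0$ the resulting system has the solution $(0,\hat\F(0))$, and its Jacobian there is unipotent. So it has an analytic solution near $t=0$. By induction on the degree, this solution majorizes $(\hat\beta,\hat W)$.
\end{proof}

\section{Deformations of the sphere with prescribed data}

\subsection{Admissible Hamiltonians}
Fix a $j$-invariant subspace $V_+\subset V$ of dimension $N$ on which $\lc\,,\rc$ is positive definite. Then $V=U\oplus V_+$. We identify $V_+$ with $V/U$ and write the points of $V$ as
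\[
Y=v_0e_0+v_1e_1+z,\qquad z\in V_+.
\]
Put $\rho^0(w)=\lc w,w\rc$. For $x\in V_+$ we have $\rho^0(e_0+x)=2\re\lc x,e_0\rc+|x|^2$. So
\[
S=\{w\in e_0+V_+:\rho^0(w)=0\}
\]
is a round sphere of dimension $4n+3$ through the point $o=e_0$. The map $w\mapsto\spn(w,jw)$ identifies $S$ with $G/P$.

To $w\in V$ we attach the loop $Y^0_w(\lambda)=w+\lambda jw$, $|\lambda|=1$. Choose a bounded convex open neighbourhood $\B$ of $S$ in $V$, and a number $R$, such that the loops $Y^0_w$, $w\in\B$, stay in a compact subset of
\[
\mathcal O=\{\tfrac12<|v_0|<2,\ \tfrac12<|v_1|<2,\ |z|<R\}.
\]
On $\overline{\mathcal O}$ define
\[
s=-\frac{\lc z,e_0\rc}{v_0}-\frac{\lc z,e_1\rc}{v_1},\qquad q=\re s-\frac14|z|^2 .
\]
The function $s$ is holomorphic and invariant under multiplication of $Y$ by scalars, and $s\circ j=\bar s$. On the loop $Y^0_{e_0+x}$ we have $(v_0,v_1)=(1,\lambda)$, $|z|^2=2|x|^2$ and $\re s=-2\re\lc x,e_0\rc$. Therefore
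\begin{equation}\label{convex}
q\big(Y^0_{e_0+x}(\lambda)\big)=\tfrac12|x|^2-\rho^0(e_0+x).
\end{equation}

We write $O(|z|^l)$ for a smooth function whose derivatives of order less than $l$ vanish on $\{z=0\}$. A smooth function $h:\overline{\mathcal O}\to\C$ is called \emph{admissible} if
\begin{enumerate}
\item $h\circ j=-\bar h$, and $h(cY)=c^2h(Y)$ for $|c|=1$;
\item $h=O(|z|^4)$;
\item $h$ is holomorphic on $\{q>0\}$.
\end{enumerate}
We call $h$ \emph{small} if it lies in a sufficiently small neighbourhood of zero in $C^\infty(\overline{\mathcal O})$. This neighbourhood will be shrunk finitely many times, so smallness is a condition on a single $C^r$ norm.

Define the vector field $\Xi_h$ by $\Omega(\cdot,\Xi_h)=\partial h$, where $\partial h$ is the complex linear part of $dh$. Let $\Phi_t$ be its flow, and put $\Phi=\Phi_1$. For small $h$ and $|t|\le1$, the flow is defined on a fixed neighbourhood of the loops $Y^0_w$. It commutes with the unit scalars, and
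\begin{equation}\label{flow}
j\circ\Phi=\Phi^{-1}\circ j,\qquad \Phi_t-\id=O(|z|^3).
\end{equation}
If $h$ is holomorphic near the trajectory $\{\Phi_t(Y):0\le t\le1\}$, then $\Phi$ is holomorphic and symplectic near $Y$. Differentiating $\Phi(cY)=c\Phi(Y)$, we then get
\begin{equation}\label{euler}
\Phi'(Y)Y=\Phi(Y),\qquad \Phi''(Y)(Y,\cdot)=0 .
\end{equation}

\subsection{The Riemann--Hilbert problem}
All loops below belong to the Sobolev algebra $\mathbf H=H^2(S^1)$, with values in $V$ or in its tensor spaces. Composition with a smooth map is a smooth operation on $\mathbf H$, and it depends continuously on that map in the $C^\infty$ topology. The \emph{modes} of a loop are the exponents that occur in its Fourier series in $\lambda$, and $\Res$ denotes the coefficient of $\lambda^{-1}$.

Let $h$ be small and admissible, and let $w\in\B$. We look for loops $Y_+$, with modes $\ge0$, and $Y_-$, with modes $\le1$, such that
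\begin{equation}\label{RH}
Y_-=\Phi(Y_+)
\end{equation}
and such that the terms of modes $0$ and $1$ in $\frac12(Y_++Y_-)$ add up to $Y^0_w$. Let $\pi$ be the operator that keeps the modes $\ge2$, halves the modes $0$ and $1$, and deletes the others. The problem is equivalent to
\begin{equation}\label{fixed}
Y_+=Y^0_w-\pi\big(\Phi(Y_+)-Y_+\big).
\end{equation}
On a ball of fixed small radius about $Y^0_w$, the right side is a contraction with constant at most $\frac12$. So there is a unique solution in this ball. It is smooth in $w$, and it tends to $Y^0_w$ in $C^\infty(\B,\mathbf H)$ as $h\to0$. By \eqref{flow}, the pair $\big(\lambda jY_-(-\lambda),\lambda jY_+(-\lambda)\big)$ solves the same problem. Hence
\begin{equation}\label{realY}
Y_-(\lambda)=\lambda jY_+(-\lambda).
\end{equation}

Extend $Y_+$ holomorphically to the unit disc, and put
\[
\rho(w)=\re\Omega\big(Y_+(0),\partial_\lambda Y_+(0)\big),\qquad M=\{w\in\B\cap(e_0+V_+):\rho(w)=0\}.
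\]
For $h=0$ we get $\rho=\rho^0$ and $M=S$. For small $h$, therefore, $M$ is a smooth radial graph over $S$. Let $\B^*$ be the open set of those $w\in\B$ for which $h$ is holomorphic near all the points $\Phi_t(Y_+(\lambda))$, $0\le t\le1$, $|\lambda|=1$. By the analytic implicit function theorem, $Y_\pm$ are real analytic in $w$ on $\B^*$.

\begin{lemma}\label{inside}
For small admissible $h$, the hypersurface $M$ is tangent to $S$ at $o$, and $M\setminus\{o\}\subset\B^*$.
\end{lemma}
\begin{proof}
The loop $Y^0_o$ lies in $U$. By \eqref{flow} and \eqref{fixed}, we have $Y_\pm=Y^0_o$ at $w=o$. Moreover, for $w=e_0+x$, the functions $\Phi_t(Y_+)-Y^0_w$ and $\rho-\rho^0$ vanish at $x=0$ together with their first derivatives in $x$. This gives the tangency.

The second derivatives of these functions are uniformly small, and $\B$ is convex. So both functions are bounded by $\varepsilon|x|^2$, where $\varepsilon\to0$ as $h\to0$. On $M$, formula \eqref{convex} now gives
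\[
q\big(\Phi_t(Y_+(\lambda))\big)\ge\big(\tfrac12-C\varepsilon\big)|x|^2,
\]
with $C$ independent of $h$. This is positive for $x\ne0$.
\end{proof}

\subsection{The Cartan connection of the deformed sphere}

\begin{prop}\label{construction}
Every small admissible $h$ defines a smooth qc structure on $M$, together with a frame $u$ over $o$. This structure is real analytic on $M\setminus\{o\}$, and on all of $M$ if $h$ is holomorphic on $\mathcal O$. As $h\to0$, the structure, carried to $S$ by radial projection, tends to the standard one in the $C^\infty$ topology, and its data at $u$ tend to zero in each degree.
\end{prop}
\begin{proof}
\emph{Step 1: factorization.} For $w\in\B^*\cup M$, the loop $g=\Phi'(Y_+)$ takes values in $Sp(V,\Omega)$. Indeed, this is clear on $\B^*$, while $g=I$ and $\Phi''(Y_+)=0$ at $w=o$. All the objects constructed below are given by the same formulae on $\B^*$ and on $M$. They are analytic on $\B^*$, and smooth on $M$ including the point $o$.

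Since $g$ is close to $I$, there is a unique pair of $\mathrm{End}(V)$-valued loops $F_+$, with modes $\ge0$, and $F_-$, with modes $\le0$, such that $F_-=gF_+$ and the constant term of $\frac12(F_++F_-)$ is $I$. It is found by a Neumann series, as in \eqref{fixed}. By \eqref{flow} and \eqref{realY} we have $jg(-\lambda)j^{-1}=g(\lambda)^{-1}$. Uniqueness then gives
\begin{equation}\label{realF}
F_-(\lambda)=jF_+(-\lambda)j^{-1}.
\end{equation}
The form $\Omega(F_+\cdot,F_+\cdot)=\Omega(F_-\cdot,F_-\cdot)$ has modes $\ge0$ and $\le0$, so it does not depend on $\lambda$. Write it as $\Omega(\Lambda\cdot,\cdot)$. The operator $\Lambda$ is close to $I$, is self-adjoint for $\Omega$, and commutes with $j$. We replace $F_\pm$ by $F_\pm\Lambda^{-1/2}$. Then $F_\pm$ are symplectic, and $F_-=gF_+$ and \eqref{realF} still hold. The inverses $F_\pm^{-1}$ are now the $\Omega$-adjoints of $F_\pm$, so their modes obey the same bounds. At $o$ we have $F_\pm=I$.

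\emph{Step 2: the coframe.} Let $d$ denote the exterior derivative in $w$. By \eqref{RH} and \eqref{euler}, each of the loops $F_\pm^{-1}Y_\pm$, $F_\pm^{-1}dY_\pm$ and $F_\pm^{-1}\partial_\lambda Y_\pm$ is the same for both signs. Comparing modes, we find
\begin{equation}\label{frame}
F_\pm^{-1}Y_\pm=y=y_0+\lambda y_1,\qquad F_\pm^{-1}dY_\pm=\vartheta=\vartheta_0+\lambda\vartheta_1,\qquad F_\pm^{-1}\partial_\lambda Y_\pm=y_1 .
\end{equation}
For the last equation, note that this loop is constant, and that its constant term for the minus sign is the coefficient of $\lambda$ in $F_-^{-1}Y_-$. By \eqref{realY} and \eqref{realF}, $y_1=jy_0$ and $\vartheta_1=j\vartheta_0$. Hence $\rho=\Omega(y_0,y_1)=\lc y_0,y_0\rc$. Since $\vartheta_0$ is close to $dw$, the components of $\vartheta_0$ and $\vartheta_1$ form a complex coframe on $\B^*$.

\emph{Step 3: the connection.} Put
\[
T(\zeta_1)\zeta_2=F_-^{-1}\Phi''(Y_+)(F_+\zeta_1,F_+\zeta_2).
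\]
This is symmetric in $\zeta_1,\zeta_2$, and $T(\zeta_1)\in\g^\C$ because $\Phi'$ is symplectic. Differentiating $F_-=gF_+$, we get
\begin{equation}\label{jump}
F_-^{-1}dF_--F_+^{-1}dF_+=T(\vartheta),\qquad F_-^{-1}\partial_\lambda F_--F_+^{-1}\partial_\lambda F_+=T(y_1).
\end{equation}
Write $T=T_--T_+$, where $T_+$ has modes $\ge0$ and $T_-$ has modes $\le-1$. The form $\alpha=F_\pm^{-1}dF_\pm-T_\pm(\vartheta)$ is the same for both signs, so it does not depend on $\lambda$. Taking its constant term, we have
\begin{equation}\label{alpha}
\alpha=F_-(\infty)^{-1}dF_-(\infty)-(\Res T)(\vartheta_1).
\end{equation}

By \eqref{euler}, $T(y)=0$. Thus $T_+(y)=T_-(y)$ is a constant loop, equal to $\Res T(y_1)$. This residue vanishes by the second equation in \eqref{jump}, whose left side has no mode $-1$. So $T_+(\vartheta)y=T_+(y)\vartheta=0$. Also $T_+(\vartheta)\wedge\vartheta=0$ by symmetry. Differentiating \eqref{frame} now gives
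\begin{equation}\label{cone}
dy_i+\alpha y_i=\vartheta_i,\qquad d\vartheta_i+\alpha\wedge\vartheta_i=0,\qquad i=0,1.
\end{equation}
On $\B^*$, the last two equations determine $\alpha$. Indeed, the entries of the difference of two solutions lie both in the span of the components of $\vartheta_0$ and in that of the components of $\vartheta_1$. Since $j\alpha j^{-1}$ is also a solution, $\alpha$ takes values in $\g$.

\emph{Step 4: the curvature.} Let $K=d\alpha+\alpha\wedge\alpha$ on $\B^*$. By \eqref{cone}, $K\wedge\vartheta_i=0$ and $Ky_i=0$. Regard $K$ as a symmetric matrix $K_{\mu\nu}$ of two-forms by means of $\Omega$, and expand it in the coframe. The equation $K\wedge\vartheta_1=0$ rules out the terms in $\vartheta_0\wedge\vartheta_0$, and $K\wedge\vartheta_0=0$ rules out those in $\vartheta_1\wedge\vartheta_1$. So
\[
K_{\mu\nu}=K_{\sigma\tau\mu\nu}\,\vartheta_0^\sigma\wedge\vartheta_1^\tau .
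\]
The same two equations make the coefficients symmetric in $\sigma,\mu$ and in $\tau,\mu$, hence totally symmetric. This quartic form is annihilated by $y_0$ and $y_1$.

On $M$, the vector $y_0$ is nonzero and null. So locally we can choose $p:M\to Sp(n+1,1)$ with $pe_i=y_i$, and we put
\[
\omega=p^{-1}\alpha p+p^{-1}dp .
\]
By \eqref{cone}, $\omega e_i=p^{-1}\vartheta_i$. Hence $\omega$ induces an isomorphism $T_wM\to\g/\p$ if and only if $\vartheta_0$ induces an injection of $T_wM$ into $V/\spn(y_0,y_1)$. This holds for $h=0$, and so for small $h$. Two choices of $p$ differ by a $P$-valued function. Thus the forms $\omega$ define a Cartan geometry on $M$. Near $o$ we take for $p$ a fixed analytic function of $y_0$ with $p(o)=I$, and this defines the frame $u$.

On $M\setminus\{o\}$, the curvature $p^{-1}Kp$ has the form $\kappa_W(\omega,\omega)$ by the above. By continuity the same is true at $o$. Lemma~\ref{normal} now shows that the geometry is that of a qc structure. If $h$ is holomorphic on $\mathcal O$, then $\B^*=\B$ and the structure is analytic everywhere. Finally, every step depends continuously on $h$ in the $C^\infty$ topology. For $h=0$ we have $y_0=w$ and $\alpha=0$, which gives the flat model.
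\end{proof}

\subsection{Variation of the curvature}
Let $\mathcal H_m$ be the space of functions
\[
k=\sum_{i=0}^m k_i(z)\,v_0^{\,i-m-1}v_1^{-i-1}
\]
with $k\circ j=-\bar k$, where the $k_i$ are holomorphic homogeneous polynomials of degree $m+4$. These functions are admissible and holomorphic on $\mathcal O$. The condition on $k$ is the fixed point condition for an antilinear involution, so $\dim_{\mathbb R}\mathcal H_m=D_m$. For $X\in\g_-^\C$ put $X(\lambda)=Xe_0+\lambda Xe_1\in V/U$. Writing $k=k(v_0,v_1,z)$, we define
\[
\Pi k(X)=\Res\,(\partial_z^4k)\big(1,\lambda,X(\lambda)\big).
\]
This is a homogeneous polynomial of degree $m$ in $X$ with values in $\W^\C$.

\begin{prop}\label{variation}
Let $h$ and $\tilde h$ be small and admissible, and suppose that $\tilde h-h=k+O(|z|^{m+5})$ with $k\in\mathcal H_m$. Then the curvatures, in normal coordinates at the respective frames, satisfy
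\[
\tilde W(X)-W(X)=\Pi k(X)+O(|X|^{m+1}).
\]
\end{prop}
\begin{proof}
Both vector fields are $O(|z|^3)$. Subtracting the two flow equations, we first get $\tilde\Phi_t-\Phi_t=O(|z|^{m+3})$ and then
\begin{equation}\label{difference}
\tilde\Phi-\Phi=\Xi_k+O(|z|^{m+4}).
\end{equation}
For $w=e_0+x$, the $z$-component of $Y_+$ is $O(|x|)$ in $\mathbf H$. The contraction property of \eqref{fixed} then shows that $\tilde Y_\pm-Y_\pm$ and $\tilde\rho-\rho$ are $O(|x|^{m+3})$.

Near $o$ we write $M$ and $\tilde M$ as graphs over $T_oS$, and we regard all objects as functions of $\xi\in T_oS$. We abbreviate $O(|\xi|^l)$ to $O_l$ and $Y^0_{e_0+\xi}$ to $Y^0$. The two graphs differ by $O_{m+3}$, so we still have $\tilde Y_\pm-Y_\pm=O_{m+3}$. By \eqref{difference}, the differences of $g$, $F_\pm$, $y_i$, $\vartheta_i$ and $p$ for the two structures are then $O_{m+2}$. For each of the structures,
\[
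Y_+=Y^0+O_2,\qquad F_\pm=I+O_1,\qquad p=I+O_1,\qquad \vartheta_0=d\xi+O_1 .
\]
It follows that $\tilde T-T=\Xi_k''(Y^0)+O_{m+2}$, and \eqref{alpha} gives
\[
\tilde\alpha-\alpha=d\big(\tilde F_-(\infty)-F_-(\infty)\big)-\Res\,\Xi_k''(Y^0)(j\,d\xi)+O_{m+2}.
\]
In particular, $\tilde\alpha-\alpha$ and $\tilde\omega-\omega$ are $O_{m+1}$. So $\tilde K-K=d(\tilde\alpha-\alpha)+O_{m+1}$.

Now $\Omega(\Xi_k''(\zeta_0)\zeta_1,\zeta_2)=-k'''(\zeta_0,\zeta_1,\zeta_2)$ and $dY^0=d\xi+\lambda j\,d\xi$. When we differentiate, the term in $j\,d\xi\wedge j\,d\xi$ drops out by symmetry. Derivatives of $k$ in the directions of $U$ contribute only $O_{m+1}$. Therefore
\[
\Omega\big((\tilde K-K)\zeta_1,\zeta_2\big)=\Res\,(\partial_z^4k)(Y^0)\,(d\xi\wedge j\,d\xi,\zeta_1,\zeta_2)+O_{m+1}.
\]
Since $\omega e_0=d\xi+O_1$ and $\omega e_1=j\,d\xi+O_1$, comparison with \eqref{kappa} yields
\[
\tilde W-W=\Res\,(\partial_z^4k)(1,\lambda,\xi+\lambda j\xi)+O_{m+1}
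\]
in the gauges defined by $\tilde p$ and $p$.

These gauges trivialize the two bundles near $o$. As $\tilde\omega-\omega=O_{m+1}$, the two maps $\exp_u$ differ by $O(|X|^{m+2})$. The point $\exp_u(X)$ has $P$-component $I+O(|X|)$, and its base component is $\xi=Xe_0+O(|X|^2)$, with $Xe_0$ read in $V/U=V_+$. Since $jXe_0=Xe_1$, substitution gives the result.
\end{proof}

\subsection{Two technical lemmas}
The first lemma lets us correct the data degree by degree. The second makes the corrections summable.

\begin{lemma}\label{bijection}
The map $\Lambda_m:k\mapsto\F(\Pi k)$ is a linear isomorphism from $\mathcal H_m$ onto the space of data of degree $m$.
\end{lemma}
\begin{proof}
Applying Proposition~\ref{variation} to $h=0$ and a small multiple of $k$, we see that $\Pi k$ is $\W$-valued on $\g_-$. So $\Lambda_mk$ satisfies the reality condition. Both spaces have dimension $D_m$, and it suffices to prove injectivity.

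The derivative $\partial_X\Pi k$ is obtained by inserting $X(\lambda)$ into $\partial_z^5k$. The cyclic sum defining $\delta\Pi k(X_1,X_2,X_3)$ therefore inserts the determinant with rows $(X_i(\lambda),X_ie_0,X_ie_1)$, computed in the symmetric algebra of $V/U$. The columns are dependent, so $\delta\Pi k=0$.

Suppose that $\Lambda_mk=0$. Then $\Pi k=0$, by Lemma~\ref{estimate} if $m\ge1$ and trivially if $m=0$. Differentiating $m$ times, we get
\[
\Res\sum_{i=0}^m\lambda^{-i-1}(\partial_z^{m+4}k_i)\big(X_1(\lambda),\dots,X_m(\lambda),\zeta_1,\dots,\zeta_4\big)=0
\]
for all $X_l\in\g_-^\C$ and $\zeta_l\in V/U$. We claim that the products $X_1(\lambda)\cdots X_m(\lambda)\,\zeta_1\cdots\zeta_4$ span $\bigoplus_{i=0}^m\lambda^iS^{m+4}(V/U)$. This will force all the $k_i$ to vanish.

By induction it is enough to check the claim for $m=1$. The factors $A_a(\lambda)=f_a$, $a<N$, and $B_a(\lambda)=\lambda f_a$, $a>1$, produce all the monomials except $f_N^5$ and $\lambda f_1^5$. These two are then obtained from $(f_N+\lambda f_1)f_N^4$ and $(f_N+\lambda f_1)f_1^4$.
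\end{proof}

Fix a smooth real function $\chi$ that equals $1$ on $[-1,\infty)$ and $0$ on $(-\infty,-2]$. For $0<\tau\le1$ put
\[
\phi_\tau=e^{-s/\tau}\chi(q/\tau).
\]

\begin{lemma}\label{cutoff}
For $k\in\mathcal H_m$, the function $k\phi_\tau$ is admissible and equals $k+O(|z|^{m+5})$. If $3l\le m$, then $\|k\phi_\tau\|_{C^l}\to0$ as $\tau\to0$.
\end{lemma}
\begin{proof}
The function $\phi_\tau$ is invariant under the unit scalars and satisfies $\phi_\tau\circ j=\bar\phi_\tau$. It equals $1$ on $\{z=0\}$ and is holomorphic on $\{q>0\}$. This gives the first claim.

On the support of $\phi_\tau$ we have $\re s\ge\frac14|z|^2-2\tau$. So the derivatives of $\phi_\tau$ of order at most $l$ are bounded by $C\tau^{-l}e^{-|z|^2/4\tau}$. Those of $k$ are bounded by $C|z|^{m+4-l}$. Therefore
\[
\|k\phi_\tau\|_{C^l}\le C'\sup_z\tau^{-l}|z|^{m+4-l}e^{-|z|^2/4\tau}\le C''\tau^{(m+4-3l)/2},
\]
with constants independent of $\tau$.
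\end{proof}

\subsection{Main theorem}

\begin{thrm}\label{main}
Let $n\ge1$. Let $\F$ be an arbitrary system of data in the sense of Definition~\ref{data}, convergent or not, and let $\mathcal U$ be a $C^\infty$ neighbourhood of the standard distribution on $S^{4n+3}$.
\begin{enumerate}
\item[(i)] There is a smooth qc structure in $\mathcal U$, real analytic outside one point $o$, whose data at some frame over $o$ are $\F$.
\item[(ii)] For every $m$, there is a real analytic qc structure in $\mathcal U$ whose data at some frame agree with $\F$ up to degree $m$.
\item[(iii)] There is exactly one formal qc structure with data $\F$. For every $m$, the data up to degree $m$ determine, and are determined by, the curvature and its covariant derivatives up to order $m$ at the frame.
\item[(iv)] $\F$ is the system of data of a real analytic qc germ at a frame if and only if all the series $\F_{abcd}$ converge. The framed germ is then unique up to isomorphism.
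\item[(v)] There are convergent data that do not occur in any real analytic qc structure on $S^{4n+3}$, nor in one on any other compact simply connected manifold.
\end{enumerate}
\end{thrm}

\begin{proof}
We first rescale the data. For $t>0$, let $p_t\in P$ act on $U$, $E$ and $\spn(f_1,f_N)$ by $t$, $1$ and $t^{-1}$. Then $\exp_{up_t}(X)=\exp_u(\mathrm{Ad}(p_t)X)\,p_t$. By \eqref{action}, the passage from $u$ to $up_t$ multiplies each coefficient of the data by a power $t^{-l}$ with $l\ge2$, which depends only on the position of the coefficient. Let $\F^t$ be the result of this operation on $\F$. Then $\F^t_m\to0$ as $t\to\infty$, for each fixed $m$. A structure with data $\F^t$ at $u$ has data $\F$ at $up_t^{-1}$. So in (i) and (ii) it suffices to realize $\F^t$ for some $t$.

Choose $r\ge1$ and $\varepsilon>0$ such that every admissible $h$ with $\|h\|_{C^r}<2\varepsilon$ is small and defines, by Proposition~\ref{construction}, a structure in $\mathcal U$. Denote its data by $\F[h]$. For two such functions with $\tilde h-h=k+O(|z|^{m+5})$, $k\in\mathcal H_m$, Proposition~\ref{variation} says that
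\begin{equation}\label{triangular}
\F_l[\tilde h]=\F_l[h]\quad(l<m),\qquad \F_m[\tilde h]=\F_m[h]+\Lambda_mk .
\end{equation}

Fix any $m_0\ge3r$. Starting from $h_{-1}=0$ and using Lemma~\ref{bijection}, define
\begin{equation}\label{correction}
k_m=\Lambda_m^{-1}\big(\F^t_m-\F_m[h_{m-1}]\big)
\end{equation}
and $h_m=h_{m-1}+k_m$, for $0\le m\le m_0$. By induction on $m$ and the last assertion of Proposition~\ref{construction}, these functions are defined for large $t$ and tend to zero in $C^\infty$ as $t\to\infty$. Fix $t$ so large that $\|h_m\|_{C^r}<\varepsilon$ for all $m\le m_0$. By \eqref{triangular}, $\F[h_{m_0}]$ agrees with $\F^t$ up to degree $m_0$. As $h_{m_0}$ is holomorphic on $\mathcal O$ and $m_0$ may be taken arbitrarily large, this proves (ii).

For $m>m_0$ we keep $t$ fixed and again define $k_m$ by \eqref{correction}. But now we put $h_m=h_{m-1}+k_m\phi_{\tau_m}$, where $\tau_m$ is chosen by Lemma~\ref{cutoff} so that
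\[
\|k_m\phi_{\tau_m}\|_{C^{\lfloor m/3\rfloor}}<2^{-m}\varepsilon .
\]
Every $h_m$ is admissible with $\|h_m\|_{C^r}<2\varepsilon$, so the induction continues. By \eqref{triangular}, $\F[h_m]$ agrees with $\F^t$ up to degree $m$. The sequence $h_m$ converges in $C^\infty$ to an admissible function $h$ with $\|h\|_{C^r}<2\varepsilon$. For every $m$ we have $h-h_m=O(|z|^{m+5})$. So \eqref{triangular} with $k=0$ gives $\F[h]=\F^t$. This proves (i).

Part (iii) follows from (i), Proposition~\ref{unique} and the remarks in Section~\ref{sec-data}.

The data of a real analytic germ converge. Conversely, if $\F$ converges, then so does the formal structure $(\beta,W)$ of (iii), by Proposition~\ref{unique}. Its sum solves \eqref{structure} near $0\in\g_-$. By Lemma~\ref{normal} it defines a real analytic qc structure, and the given coordinates are normal because $\beta_X(X)=0$. Two analytic germs with the same data have the same form $\omega$ in normal coordinates, so they are isomorphic. This proves (iv).

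For (v), take the data of the structure in Example~\ref{hk}, built from \eqref{GH}, at a frame where $W\ne0$. The vector fields $\partial_{x_0}$, $\partial_{x_3}$ and $\partial_{x_2}-x_3\partial_{x_0}$ preserve the hyperk\"ahler structure and span a Heisenberg algebra. For any $\Xi$ in this algebra, the form $\mathcal L_\Xi\nu$ is closed, so it equals $d\mu$ for some $\mu:Q\to\g_{-2}$. Then $\Xi+\mu\,\partial_t$ preserves $\eta$. These lifts form an extension $\mathfrak s$ of the Heisenberg algebra by the abelian algebra $\g_{-2}$. Thus $\mathfrak s$ is a solvable nonabelian Lie algebra of infinitesimal qc automorphisms.

Suppose that a compact simply connected real analytic qc manifold $M'$ has these data at some frame. By (iv), it contains the germ of the example. On a simply connected real analytic Cartan geometry, every local infinitesimal automorphism extends globally (\cite{Am}; see also \cite{Me}). So $\mathfrak s$ embeds in the Lie algebra of $\mathrm{Aut}(M')$. By the theorem of Frances \cite{F}, the automorphism group of a compact connected regular geometry of type $(G,P)$ is compact unless the geometry is the flat model. As $M'$ is not flat, $\mathrm{Aut}(M')$ is compact. But solvable subalgebras of the Lie algebra of a compact group are abelian, a contradiction.
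\end{proof}

For $m=1$, parts (ii) and (iii) give a global form of the existence statement of \cite{MS2}. We close with two consequences of the case of infinite order.

\begin{cor}
Let $x$ be a point of a smooth qc manifold of dimension $4n+3$. There is a complete quaternionic K\"ahler metric on $B^{4n+4}$ whose conformal infinity agrees at one point, to infinite order and in suitable coordinates, with the given structure at $x$.
\end{cor}
\begin{proof}
By \cite{Biq2} for $n\ge2$ and \cite[Corollary 1.1]{D} for $n=1$, every qc structure on $S^{4n+3}$ sufficiently close to the standard one is the conformal infinity of such a metric. Apply parts (i) and (iii) of the theorem to the data at a frame over $x$.
\end{proof}

\begin{cor}
For every $n\ge1$, there are smooth qc structures on $S^{4n+3}$ that are not real analytic in any coordinates near one point. There is also a smooth qc germ that has the same Taylor series in normal coordinates as a real analytic germ, but is not isomorphic to it.
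\end{cor}
\begin{proof}
For the first claim, apply (i) to divergent data and use (iv). For the second, apply (i) to the data of (v). Suppose that the resulting structure were isomorphic near $o$ to the analytic germ. Smooth isomorphisms between analytic qc structures are analytic, since they are the identity in corresponding normal coordinates. So the sphere would carry an analytic atlas in which the structure is analytic everywhere, contrary to (v).
\end{proof}

\begin{thebibliography}{HKLR}

\bibitem[APSV]{APSV} S. Alexandrov, B. Pioline, F. Saueressig, S. Vandoren, \emph{Linear perturbations of quaternionic metrics}, Comm. Math. Phys. 296 (2010), 353--403.

\bibitem[Alt]{Alt} J. Alt, \emph{Weyl connections and the local sphere theorem for quaternionic contact structures}, Ann. Global Anal. Geom. 39 (2011), 165--186.

\bibitem[Am]{Am} A. M. Amores, \emph{Vector fields of a finite type $G$-structure}, J. Differential Geom. 14 (1979), 1--6.

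\bibitem[Biq1]{Biq1} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque 265 (2000).

\bibitem[Biq2]{Biq2} O. Biquard, \emph{M\'etriques autoduales sur la boule}, Invent. Math. 148 (2002), 545--607.

\bibitem[CS]{CS} A. \v{C}ap, J. Slov\'ak, \emph{Parabolic geometries I. Background and general theory}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem[DS]{DS} C. Devchand, A. Spiro, \emph{On pseudo-hyperk\"ahler prepotentials}, arXiv:1502.07588.

\bibitem[D]{D} D. Duchemin, \emph{Quaternionic contact structures in dimension 7}, Ann. Inst. Fourier 56 (2006), 851--885; arXiv:math/0311436.

\bibitem[F]{F} C. Frances, \emph{Sur le groupe d'automorphismes des g\'eom\'etries paraboliques de rang 1}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 741--764; English version, arXiv:math/0608537.

\bibitem[HKLR]{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om, M. Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987), 535--589.

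\bibitem[LeB]{LeB} C. LeBrun, \emph{On complete quaternionic-K\"ahler manifolds}, Duke Math. J. 63 (1991), 723--743.

\bibitem[Me]{Me} K. Melnick, \emph{A Frobenius theorem for Cartan geometries, with applications}, Enseign. Math. 57 (2011), 57--89.

\bibitem[MS1]{MS1} I. Minchev, J. Slov\'ak, \emph{On the equivalence of quaternionic contact structures}, Ann. Global Anal. Geom. 53 (2018), 331--375; arXiv:1610.09715.

\bibitem[MS2]{MS2} I. Minchev, J. Slov\'ak, \emph{On the existence of local quaternionic contact geometries}, New York J. Math. 26 (2020), 1093--1129; arXiv:1711.09420.

\bibitem[P]{P} R. Penrose, \emph{Nonlinear gravitons and curved twistor theory}, Gen. Relativity Gravitation 7 (1976), 31--52.

\bibitem[R]{R} C. Riquier, \emph{Les syst\`emes d'\'equations aux d\'eriv\'ees partielles}, Gauthier-Villars, Paris, 1910.

\bibitem[Sa]{Sa} S. Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. 67 (1982), 143--171.

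\bibitem[Sw]{Sw} A. Swann, \emph{HyperK\"ahler and quaternionic K\"ahler geometry}, Math. Ann. 289 (1991), 421--450.

\end{thebibliography}

\end{document}
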